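\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ee}{\mathcal E}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\br}{\bar r}

\begin{document}

\title[The online version of Rota's basis conjecture]{The online version of Rota's basis conjecture \\ holds asymptotically over every field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a game played in an $n$-dimensional vector space. An adversary reveals bases one at a time. Each of them has to be written, immediately and irrevocably, as the next row of an array with $n$ columns, and every column must remain linearly independent. The online version of Rota's basis conjecture asks whether $n$ rows can always be placed.

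In 2015, Bollen and Draisma showed that over the complex numbers this is impossible for odd $n\ge 3$, while for even $n$ it follows from the Alon--Tarsi conjecture. Their algebraic method gives nothing in small characteristic. We show that for every $n$ and every field there is a deterministic strategy that places $n-O(\sqrt n\log^{5/2}n)$ rows. In general matroids, by contrast, no strategy can guarantee more than $n/2+1$ rows.
\end{abstract}

\maketitle

\section{Introduction and the main result}

The subject of this paper is the \textbf{online basis game}, in which a player fills an array with $n$ columns, one row at a time, without knowing the rows to come. Formally, let $V$ be an $n$-dimensional vector space over a field $\K$, and let $[n]=\{1,2,\ldots,n\}$. The \textbf{position} after $t$ rounds is a sequence $(V_1,\ldots,V_n)$ of $t$-dimensional subspaces, where $V_i$ is the span of column $i$. Having seen the position, an adversary presents a basis $B$ of $V$. The player has to answer with a \textbf{placement}, that is, a bijection $\phi:[n]\to B$ such that $\phi(i)\notin V_i$ for every $i$. Each $V_i$ is then replaced by $V_i+\langle\phi(i)\rangle$. The game ends when there is no placement. We write $\tau(\K,n)$ for the largest number of rows that the player can be sure to place. Obviously, $\tau(\K,n)\le n$.

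Asymptotic notation refers to $n\to\infty$, and all implied constants are absolute. In particular, they do not depend on the field. Logarithms are natural.

\bigskip

Rota's basis conjecture (see Huang and Rota~\cite{HR}) says that any $n$ bases can be placed if they are all known in advance. It is open, both for vector spaces and for matroids. Dong and Geelen~\cite{DG} showed that $\Omega(n/\log n)$ columns can be completed to bases, and Buci\'c, Kwan, Pokrovskiy, and Sudakov~\cite{BKPS} raised this to $(1/2-o(1))n$. Pokrovskiy~\cite{Pok} filled $(1-o(1))n^2$ cells. Montgomery and Sauermann~\cite{MS} completed $(1-o(1))n$ columns, and also showed that $(1+o(1))n$ independent columns can hold all the vectors. The last three papers repeatedly exchange entries placed earlier, which our player is not allowed to do.

Let us turn to the online setting, which was introduced by Bollen and Draisma~\cite{BD}. The \textbf{online version of Rota's basis conjecture} is the assertion that $\tau(\K,n)=n$. They proved it whenever the characteristic of $\K$ does not divide the difference between the numbers of even and odd Latin squares of order $n$. They also showed that it fails over $\mathbb C$ for every odd $n\ge 3$. This leaves the question of how far below $n$ the value $\tau(\K,n)$ can be.

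In characteristic zero, a bound can be extracted from known results. Drisko~\cite{Dri} and Glynn~\cite{Gly} proved that the above difference is non-zero for the orders $p+1$ and $p-1$, respectively, where $p$ is an odd prime. If $n'\le n$ is such an order, one may fill $n-n'$ columns greedily and project the other vectors generically to dimension $n'$. The estimate for prime gaps in~\cite{BHP} then gives $n-O(n^{0.525})$ rows. However, the difference for order $n'$ is divisible by $n'!$, so this route is closed in any fixed positive characteristic. There, we are not aware of any earlier bound of the form $(1-o(1))n$.

The game can also be played in a matroid that is revealed together with the bases; see~\cite{Bol}, and see~\cite{Charp} for recent strategies that place five rows when $n\ge8$ and six when $n=10$. In that generality there is a simple barrier, for which we claim no novelty. Let $n\ge3$, and let the first $t=\lfloor n/2\rfloor+1$ rows be disjoint bases of a uniform matroid, producing columns $C_1,\ldots,C_n$. Add $n$ new elements, one of them called $z$. Declare a set to be independent if it has at most $n$ elements and contains none of the sets $C_i\cup\{z\}$. Since $2t>n$, the circuit elimination axiom holds. The new elements form a basis, and $z$ fits in no column. Hence, no argument that is valid for all matroids can get past $n/2+1$ rows.

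\bigskip

We show that the online conjecture is asymptotically true in all vector spaces. The error term improves on the one above in characteristic zero as well.

\begin{theorem}\label{thm:main}
For every field $\K$,
$$
\tau(\K,n)\ge n-O\big(\sqrt n\log^{5/2}n\big).
$$
\end{theorem}

The exact statement for even $n$, which would imply Rota's conjecture for vector spaces of these dimensions, remains open. Note that one can embed $V$ in a space of dimension $N$ and append the same $N-n$ dummy vectors to every basis. Applying the theorem there and erasing the dummies, we get an online counterpart, for vector spaces, of the covering theorem in~\cite{MS}.

\begin{corollary}
If empty cells are allowed, then any $n$ bases of $V$ can be placed online, one per row, into $n+O(\sqrt n\log^{5/2}n)$ linearly independent columns.
\end{corollary}

Our starting point is the approach of Bal, Bennett, Frieze, and Pra\l at~\cite{BBFP} to rainbow spanning trees, which goes back to Frieze and McKay~\cite{FM}. They treat an edge with several colours as a bundle of coloured copies. Edmonds' matroid intersection theorem reduces their problem to rank inequalities indexed by sets of colours, and a union bound over these sets finishes the proof. For us the colours are the columns, and every vector is offered several of them. Since the next basis is unknown, the inequalities have to hold for all subspaces of $V$, and there may be infinitely many. We therefore sum only over sets of colours, and we follow the worst subspace for each set.

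Several other ideas are borrowed. Exponential potentials in games go back to Erd\H os and Selfridge~\cite{ES}; see~\cite{BSVW} for their use in online edge colouring. Lemma~\ref{lem:nested} is a robust form of the argument behind the Harder--Narasimhan filtration~\cite{HN}. The random projection in Lemma~\ref{lem:expander} follows Khandekar, Rao, and Vazirani~\cite{KRV}. Switching a perfect matching along random walks in an expander appears in the work of Granet and Joos~\cite{GJ}.

In Section~\ref{sec:condition}, we characterize the positions in which every vector can be offered $d$ columns in a balanced way. In Section~\ref{sec:proof}, we show that the player can preserve this property while $d$ drops by little more than one in each round.

\section{Sufficient and necessary condition for the existence of a list system}\label{sec:condition}

We use standard matroid terminology, as in~\cite{Oxley}. Let $M_1$ and $M_2$ be matroids on the same finite set $E$. The intersection theorem of Edmonds~\cite{Edm} states that the largest size of a set independent in both of them equals
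\begin{equation}\label{eq:edmonds}
\min_{E_1\subseteq E}\big(\operatorname{rank}_{M_1}(E_1)+\operatorname{rank}_{M_2}(E\setminus E_1)\big).
\end{equation}

Fix a position $(V_1,\ldots,V_n)$, a basis $B$, and an integer $d\ge1$. For a subspace $F$, let
$$
r_i(F)=\dim(F+V_i)-\dim V_i
\qquad\text{and}\qquad
\br_i(F)=\min\{1,\,r_i(F)/d\}.
$$
Applied to a set of vectors, these functions refer to its span. The function $r_i$ is monotone, and it is \textbf{submodular}, that is, $r_i(F+G)+r_i(F\cap G)\le r_i(F)+r_i(G)$. A \textbf{list} for column $i$ is a set of $d$ vectors of $B$ that are linearly independent modulo $V_i$. A \textbf{list system} consists of one list for each column, chosen so that every vector of $B$ is in exactly $d$ lists.

\begin{lemma}\label{lem:condition}
A list system exists if and only if for every $X\subseteq B$ we have
\begin{equation}\label{eq:condition}
\sum_{i=1}^n\br_i(X)\ge|X|.
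\end{equation}
\end{lemma}

\begin{proof}
Let $E=[n]\times B$, where $(i,b)$ is the copy of $b$ in colour $i$. A set of copies is independent in $M_1$ if, for each $i$, it has at most $d$ vectors of colour $i$ and they are independent modulo $V_i$. It is independent in $M_2$ if it has at most $d$ copies of each vector. The list systems are the common independent sets of size $nd$.

Given $E_1\subseteq E$, let $X$ consist of the vectors that have fewer than $d$ copies outside $E_1$. Moving a copy of such a vector into $E_1$ lowers the second term of~\eqref{eq:edmonds} by one and raises the first by at most one. Moving a copy of any other vector out of $E_1$ raises neither term. Hence, the minimum is attained at a set $E_1=[n]\times X$, where the value is $d\sum_i\br_i(X)+d(n-|X|)$. This is at least $nd$ exactly when~\eqref{eq:condition} holds.
\end{proof}

We also need a weighted version. A \textbf{fractional list system} is a doubly stochastic matrix $P=(P_{ib})_{i\in[n],\,b\in B}$ such that, for each $i$, the vector $(dP_{ib})_{b\in B}$ is a convex combination of indicator vectors of lists for column $i$. These matrices form a polytope $\Pp$, which is non-empty if~\eqref{eq:condition} holds for all $X$. A list for column $i$ has at most $r_i(F)$ vectors in $F+V_i$. Therefore, for every $P\in\Pp$, every $i$, and every subspace $F$,
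\begin{equation}\label{eq:spread}
\sum_{b\in B\cap(F+V_i)}P_{ib}\le\frac{r_i(F)}{d}.
\end{equation}
Taking $F=0$, we see that $P_{ib}>0$ implies $b\notin V_i$. So, by Birkhoff's theorem, $B$ has a placement whenever $\Pp\ne\emptyset$.

\begin{lemma}\label{lem:dual}
Suppose that $\Pp\neq\emptyset$, and let $I\subseteq[n]$ and $X\subseteq B$. There is $y\in\R^B$ such that
$$
\max_{P\in\Pp}\sum_{i\notin I,\,b\in X}P_{ib}
=\int_{-\infty}^{\infty}\Big(\sum_{i\in I}\br_i(B_u)+\sum_{i\notin I}\br_i(B'_u)-|B_u|\Big)\,du,
$$
where $B_u=\{b\in B:y_b>u\}$ and $B'_u=B_u\cup\{b\in X:y_b+1>u\}$.
\end{lemma}

\begin{proof}
Let $w_{ib}=1$ if $i\notin I$ and $b\in X$, and let $w_{ib}=0$ otherwise. Apply linear programming duality to the constraints $\sum_iP_{ib}=1$. For some $y\in\R^B$, the maximum equals
$$
\sum_{i=1}^n\frac1d\max_{L}\sum_{b\in L}(w_{ib}+y_b)-\sum_{b\in B}y_b,
$$
where $L$ ranges over the lists for column $i$. This expression does not change if a constant is added to all coordinates of $y$, so we may assume that $y\ge0$. The lists for column $i$ are the bases of a matroid on $B$ with rank function $d\,\br_i$. By the greedy algorithm, the $i$th summand is $\int_0^\infty\br_i(\{b:w_{ib}+y_b>u\})\,du$. Moreover, $\sum_by_b=\int_0^\infty|B_u|\,du$. Finally, the integrand in the statement vanishes for $u<0$, since then $B_u=B'_u=B$.
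\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We assume throughout that $n$ is sufficiently large, and we set
$$
\gamma=\frac{\sqrt n}{\log^{3/2}n},\qquad
\xi=\frac{4\log n}{\gamma},\qquad
\eta=4000\,\xi,\qquad
\ell=\lceil10^5\log^3n\rceil.
$$
Note that $\eta=o(1)$. We begin by defining a potential that measures how close a position is to violating~\eqref{eq:condition}, or a variant of it suited to Lemma~\ref{lem:dual}.

A \textbf{flag} is a pair $\FF=(F_1,F_2)$ of subspaces with $F_1\subseteq F_2$. Its \textbf{size} is
$$
|\FF|=\tfrac34\dim F_1+\tfrac14\dim F_2.
$$
Sums, intersections, and inclusions of flags are taken coordinatewise. A \textbf{labelling} is a map $\sigma:[n]\to\{0,1,2\}$ with $n_0<n$ and $n_1\le n/2$, where $n_j=n_j(\sigma)$ is the number of columns labelled $j$. We write $\mu=\mu(\sigma)=\min\{n_0,n-n_0\}$. For a given position and a real number $s>0$, let
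$$
h_\sigma(\FF)=\sum_{i:\,\sigma(i)\ne0}r_i(F_{\sigma(i)})
\qquad\text{and}\qquad
q_\sigma(s)=\max_{\FF}\Big(|\FF|-\frac{h_\sigma(\FF)}{s}\Big)-n_0.
$$
The pair $(|\FF|,h_\sigma(\FF))$ takes only finitely many values, so the maximum exists. A flag attaining it is called \textbf{optimal} at $s$. The function $q_\sigma$ is continuous and non-decreasing, and $|q_\sigma|\le n$. For $a>0$, define
$$
Y_\sigma(a)=\int_1^\infty q_\sigma(au)\,\gamma u^{-\gamma-1}\,du
\qquad\text{and}\qquad
Z(a)=\sum_\sigma\exp\Big(\gamma\big(Y_\sigma(a)+\eta\mu-\xi n_1\big)\Big).
$$
Since $\gamma u^{-\gamma-1}$ is a probability density on $[1,\infty)$, we have $Y_\sigma(a)\ge q_\sigma(a)$. We call a position \textbf{$a$-safe} if $Z(a)\le2$.

\bigskip

The theorem is a consequence of the next two lemmas.

\begin{lemma}\label{lem:start}
The initial position is $a_0$-safe, where $a_0=n/(1+2\eta)^2$.
\end{lemma}

\begin{lemma}\label{lem:step}
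Let $1000\gamma\ell\le a\le n$. In an $a$-safe position, every basis has a placement that leads to an $a'$-safe position, where
$$
a'=a-1-4\eta-200\gamma\ell/a.
$$
\end{lemma}

Indeed, let $a_{t+1}=a_t-1-4\eta-200\gamma\ell/a_t$, and let $T$ be the first index with $a_T<1000\gamma\ell$. By the two lemmas, the player can place $T$ rows. The numbers $a_0,\ldots,a_{T-1}$ lie in $[1,n]$ and are at least one apart, so $T\le n$ and $\sum_{t<T}1/a_t=O(\log n)$. It follows that
$$
T=a_0-a_T-4\eta T-200\gamma\ell\sum_{t<T}\frac1{a_t}
\ge n-O(\eta n+\gamma\ell\log n)=n-O\big(\sqrt n\log^{5/2}n\big).
$$

We prove Lemma~\ref{lem:start} in Subsection~\ref{sub:start}. The remaining three subsections prove Lemma~\ref{lem:step}.

\subsection{The empty array}\label{sub:start}

Initially all $V_i$ are zero, so $h_\sigma(\FF)=n_1\dim F_1+n_2\dim F_2$. The expression maximized in $q_\sigma(s)$ is then linear in $(\dim F_1,\dim F_2)$, and it suffices to evaluate it at $(0,0)$, $(n,n)$, and $(0,n)$. For $s\le n/(1+2\eta)$, using $n_0+n_2\ge n/2$, we get
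$$
q_\sigma(s)\le\max\big\{-n_0,\ -2\eta(n-n_0),\ -n/4\big\}\le-2\eta\mu.
$$
The values $u>1+2\eta$ have total weight $(1+2\eta)^{-\gamma}\le e^{-\gamma\eta}\le n^{-4}$ in the integral defining $Y_\sigma(a_0)$. Hence, $Y_\sigma(a_0)\le-2\eta\mu+2n^{-3}$, and the contribution of $\sigma$ to $Z(a_0)$ is at most
$$
(1+o(1))\exp(-\gamma\eta\mu-\gamma\xi n_1)\le(1+o(1))\,n^{-4(\mu+n_1)},
$$
uniformly in $\sigma$. There are at most $2n^{\mu+n_1}$ labellings with given values of $\mu$ and $n_1$, and only the constant labelling $\sigma\equiv2$ has $\mu=n_1=0$. Thus $Z(a_0)\le1+o(1)$, which proves Lemma~\ref{lem:start}.

\subsection{Rank inequalities in a safe position}

For the rest of the paper, fix $a$ as in Lemma~\ref{lem:step}, an $a$-safe position, and a basis $B$. We use the notation of Section~\ref{sec:condition} with
$$
d=\lfloor(1-2\eta)a\rfloor.
$$

\begin{lemma}\label{lem:rank}
For every subspace $F$ of dimension $f$,
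\begin{equation}\label{eq:slack}
\sum_{i=1}^n\br_i(F)\ge f+\frac\eta2\min\{f,n-f\}.
\end{equation}
For every flag $\FF$ and every $I\subseteq[n]$ with $|I|\le n/2$,
\begin{equation}\label{eq:flag}
\sum_{i\in I}\br_i(F_1)+\sum_{i\notin I}\br_i(F_2)\ge|\FF|-\xi|I|.
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma\equiv2$, the zero flag shows that $q_\sigma\ge0$. So this labelling contributes between $1$ and $2$ to $Z(a)$, and any other contributes at most $1$. Consequently,
\begin{equation}\label{eq:q}
q_\sigma(a)\le
\begin{cases}
\xi,&\text{if }\sigma\equiv2,\\
\xi n_1-\eta\mu,&\text{otherwise.}
\end{cases}
\end{equation}

To prove~\eqref{eq:slack}, we may assume that $f\ge1$. Let $D=\sum_i\br_i(F)-f$. Put $\sigma(i)=0$ if $r_i(F)\ge d$ and $\sigma(i)=2$ otherwise. If $n_0=n$, then $D=n-f$ and we are done. If not, $\sigma$ is a labelling and $D=n_0-f+h/d$, where $h=h_\sigma((F,F))$.

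If $n_0=0$, then~\eqref{eq:q} gives $h\ge a(f-\xi)\ge(1-\xi)af\ge(1+\eta)df$, so $D\ge\eta f$. If $0<n_0<n$, then~\eqref{eq:q} gives $h/a\ge f-n_0+\eta\mu$. For $f\ge n_0$, since $a\ge(1+\eta)d$, we obtain $D\ge\eta(f-n_0)+\eta\mu$. For $f<n_0$, we have both $D\ge n_0-f$ and $D\ge\eta\mu$. In either case,
$$
D\ge\frac\eta2\big(|f-n_0|+\mu\big)\ge\frac\eta2\min\{f,n-f\}.
$$

To prove~\eqref{eq:flag}, give the label $0$ to each column whose term on the left side equals $1$. Give the label $1$ to the other columns in $I$, and the label $2$ to the rest. If $n_0=n$, there is nothing to prove. If $\sigma\equiv2$, then $I=\emptyset$ and we apply~\eqref{eq:slack} to $F_2$. Otherwise, the left side equals
$$
n_0+h_\sigma(\FF)/d\ge n_0+h_\sigma(\FF)/a\ge|\FF|-q_\sigma(a)\ge|\FF|-\xi|I|.\qedhere
$$
\end{proof}

In particular,~\eqref{eq:condition} holds, and so $\Pp\ne\emptyset$ by Lemma~\ref{lem:condition}.

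\subsection{An expanding fractional list system}

We now look for a member of $\Pp$ that mixes rapidly. The first step is to show that any single cut is crossed well by some member of $\Pp$.

\begin{lemma}\label{lem:cut}
For every $X\subseteq B$ and every $I\subseteq[n]$ with $|I|\le n/2$, there is $P\in\Pp$ such that
$$
\sum_{i\notin I,\,b\in X}P_{ib}\ge\frac{|X|}5-\frac{|I|}{1000}.
$$
\end{lemma}

\begin{proof}
Let $W$ be the maximum of the left side. Take $y$ from Lemma~\ref{lem:dual}, and let $D(u)$ be the integrand there, so that $W=\int D(u)\,du$. By Lemma~\ref{lem:rank} and the monotonicity of $\br_i$,
$$
D(u)\ge\frac\eta2\min\{|B_u|,n-|B_u|\}\ge0
\qquad\text{and}\qquad
D(u)\ge\frac14|B'_u\setminus B_u|-\xi|I|.
$$
Let $m$ be a median of the numbers $y_b$. Integrating the first bound gives $W\ge\frac\eta2\sum_b|y_b-m|$. Hence, at most $W$ vectors $b$ have $|y_b-m|>2/\eta$.

Next, integrate the second bound over $[m-2/\eta,\,m+2/\eta+1]$, an interval of length at most $5/\eta$. Each $b\in X$ belongs to $B'_u\setminus B_u$ for $u\in[y_b,y_b+1)$. Therefore,
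$$
W\ge\frac{|X|-W}4-\frac{5\xi}{\eta}|I|.
$$
This rearranges to $W\ge|X|/5-(4\xi/\eta)|I|$, as required.
\end{proof}

Let $J$ be the $n\times n$ matrix with all entries equal to $1/n$. We write $\|\cdot\|$ for the Euclidean norm and for the associated operator norm.

\begin{lemma}\label{lem:expander}
There is $P\in\Pp$ such that $\|P-J\|\le1-1/(12000\log^2n)$.
\end{lemma}

\begin{proof}
For a real function $g$ on the disjoint union of $[n]$ and $B$, let
$$
\Ee_P(g)=\sum_{i,b}P_{ib}(g_i-g_b)^2
\qquad\text{and}\qquad
\Ee^*(g)=\max_{P\in\Pp}\Ee_P(g).
$$
We first show that if the $2n$ values of $g$ sum to zero, then
\begin{equation}\label{eq:energy}
\Ee^*(g)\ge\frac{\|g\|^2}{1000\log n}.
\end{equation}
Subtracting a constant from such a function preserves $\Ee^*$ and does not decrease the norm. So it is enough to prove~\eqref{eq:energy} for functions $g$ such that $\|g\|=1$ and $0$ is a median of $(g_i)_{i\in[n]}$.

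Let $g'$ and $g''$ be the restrictions of $g$ to $[n]$ and to $B$. Doubly stochastic matrices have norm $1$, so $\Ee_P(g)\ge(\|g'\|-\|g''\|)^2$ for all $P\in\Pp$. If $\|g''\|^2\le1/5$, this is at least $1/5$. Otherwise, replacing $g$ by $-g$ if necessary, we may assume that $\sum_{b:\,g_b>0}g_b^2\ge1/10$. For $v>0$, let
$$
X_v=\{b\in B:g_b>v\}\qquad\text{and}\qquad I_v=\{i\in[n]:g_i>v/2\}.
$$
Since $|I_v|\le n/2$, Lemma~\ref{lem:cut} gives $\Ee^*(g)\ge\frac{v^2}{4}\big(|X_v|/5-|I_v|/1000\big)$. Observe that
$$
\int_{1/n}^1v|X_v|\,dv\ge\frac1{20}-\frac1{2n}
\qquad\text{and}\qquad
\int_0^\infty v|I_v|\,dv\le2.
$$
Dividing the bound on $\Ee^*(g)$ by $v$ and integrating over $[1/n,1]$, we get
$$
\Ee^*(g)\log n\ge\frac1{400}-\frac1{40n}-\frac1{2000}\ge\frac1{1000},
$$
and~\eqref{eq:energy} follows.

Now let $\Lambda=\max_{P\in\Pp}\min_g\Ee_P(g)$, where $g$ ranges over the unit vectors with sum zero. Equivalently, the inner minimum is that of $\E\,\Ee_P(g)$ over all centred Gaussian vectors $g$ with sum zero and $\E\|g\|^2=1$. This expectation is bilinear in $P$ and the covariance matrix, and both range over compact convex sets. By the minimax theorem, one such Gaussian vector satisfies $\E\,\Ee_P(g)\le\Lambda$ for all $P\in\Pp$.

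Since $\E\|g\|^4\le3$, the Paley--Zygmund inequality shows that $\|g\|^2\ge1/2$ with probability at least $1/12$. By the Gaussian tail bound, with probability at least $1-2/n$ we have
$$
(g_i-g_b)^2\le6\log n\cdot\E(g_i-g_b)^2\qquad\text{for all $i$ and $b$}.
$$
An outcome with both properties has $1/(2000\log n)\le\Ee^*(g)\le6\Lambda\log n$. Hence, $\Lambda\ge1/(12000\log^2n)$.

Finally, let $P$ attain $\Lambda$. If $x\in\R^{n}$ and $z\in\R^B$ are unit vectors with sum zero, then $1-x^{\top}Pz=\Ee_P\big((x,z)/\sqrt2\big)\ge\Lambda$. As $P$ is doubly stochastic, this means that $\|P-J\|\le1-\Lambda$.
\end{proof}

\subsection{Placing one row}

We need to know that optimal flags are stable under small changes of the position. This is the step that uses the dimension formula for subspaces, and it has no analogue for the flats of a general matroid.

\begin{lemma}\label{lem:nested}
Let $h$ and $\tilde h$ be submodular functions on flags with $|h-\tilde h|\le\ell$ everywhere. Suppose that $\FF$ maximizes $s|\cdot|-h$ and that $\GG$ maximizes $\tilde s|\cdot|-\tilde h$. If $\tilde s>s+8\ell$, then $\FF\subseteq\GG$.
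\end{lemma}

\begin{proof}
Let $k=|\FF+\GG|-|\GG|=|\FF|-|\FF\cap\GG|$. Then
$$
\tilde sk\le\tilde h(\FF+\GG)-\tilde h(\GG)\le\tilde h(\FF)-\tilde h(\FF\cap\GG)\le h(\FF)-h(\FF\cap\GG)+2\ell\le sk+2\ell.
$$
So $k<1/4$, which forces $\FF\cap\GG=\FF$.
\end{proof}

Put $\kappa=\gamma\ell/a$. We have $1/n\le1/a\le\kappa\le10^{-3}$ and $a-2\le a'\le a$. A superscript $\phi$ will indicate that a quantity refers to the position reached by the placement $\phi$. Symbols without a superscript refer to the current position. We know that $B$ has a placement, and the strategy is the following:
\begin{center}
\emph{choose a placement $\phi$ that minimizes $Z^\phi(a')$.}
\end{center}
Our goal is to show that $Z^\phi(a')\le Z(a)$.

\bigskip

Let $\chi_\sigma(i,b,\FF)=1$ if $\sigma(i)\ne0$ and $b\in F_{\sigma(i)}+V_i$, and let $\chi_\sigma(i,b,\FF)=0$ otherwise. This function is non-decreasing in $\FF$. Adding a vector $b\notin V_i$ to column $i$ lowers $r_i(F)$ by one if $b\in F+V_i$, and otherwise leaves it unchanged. Hence, for every placement $\psi$,
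\begin{equation}\label{eq:update}
h^\psi_\sigma(\FF)=h_\sigma(\FF)-\sum_{i=1}^n\chi_\sigma(i,\psi(i),\FF).
\end{equation}
For each $\sigma$ and each $s>0$, select a flag $\FF_\sigma(s)$ that is optimal at $s$ in the position reached by $\phi$. Since $q^\phi_\sigma$ is the maximum of finitely many affine functions of $1/s$, we may take $\FF_\sigma$ to be piecewise constant. Let $p_\sigma>0$ be the contribution of $\sigma$ to $Z^\phi(a')$. Define the \textbf{cost} of putting $b$ in column $i$ as
$$
c(i,b)=\sum_\sigma p_\sigma c_\sigma(i,b),
\qquad\text{where}\qquad
c_\sigma(i,b)=\frac1{a'}\int_1^\infty\chi_\sigma\big(i,b,\FF_\sigma(a'u)\big)\,\gamma u^{-\gamma-2}\,du.
$$
Note that $0\le c_\sigma(i,b)\le1/a'$. We first show that no small rearrangement of $\phi$ is much cheaper than $\phi$.

\begin{claim}\label{claim:local}
If a placement $\psi$ agrees with $\phi$ outside a set $C$ of at most $\ell$ columns, then
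$$
\sum_{i\in C}c(i,\phi(i))\le(1+100\kappa)\sum_{i\in C}c(i,\psi(i)).
$$
\end{claim}

\begin{proof}
Let $\rho=1+20\ell/a$, so that $\rho^{\gamma+1}\le e^{40\kappa}$. Fix $\sigma$ and $s\ge a'$, and let $\GG$ be optimal at $s$ in the position reached by $\psi$. The functions $h^\phi_\sigma$ and $h^\psi_\sigma$ are submodular, and by~\eqref{eq:update} they differ by at most $\ell$. Both $\rho s-s$ and $s-s/\rho$ exceed $8\ell$. Two applications of Lemma~\ref{lem:nested} give
$$
\FF_\sigma(s/\rho)\subseteq\GG\subseteq\FF_\sigma(\rho s).
$$
Therefore,
\begin{align*}
q^\psi_\sigma(s)-q^\phi_\sigma(s)&\le\frac{h^\phi_\sigma(\GG)-h^\psi_\sigma(\GG)}{s}\\
&\le\frac1s\sum_{i\in C}\Big(\chi_\sigma\big(i,\psi(i),\FF_\sigma(\rho s)\big)-\chi_\sigma\big(i,\phi(i),\FF_\sigma(s/\rho)\big)\Big).
\end{align*}
Put $s=a'u$ and integrate against $\gamma u^{-\gamma-1}$ over $[1,\infty)$. Substitute $v=\rho u$ in the positive terms and $v=u/\rho$ in the negative ones. The ranges of integration become $[\rho,\infty)$ and $[1/\rho,\infty)$, and replacing both by $[1,\infty)$ can only increase the total. We obtain $\gamma\big(Y^\psi_\sigma(a')-Y^\phi_\sigma(a')\big)\le x_\sigma-z_\sigma$, where
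$$
x_\sigma=\gamma\rho^{\gamma+1}\sum_{i\in C}c_\sigma(i,\psi(i))
\qquad\text{and}\qquad
z_\sigma=\gamma\rho^{-\gamma-1}\sum_{i\in C}c_\sigma(i,\phi(i)).
$$
Both numbers lie in $[0,2\kappa]$. For $x,z$ in this interval,
$$
e^{x-z}-1\le x-z+(x-z)^2\le(1+2\kappa)x-(1-2\kappa)z.
$$
By the choice of $\phi$, it follows that
$$
0\le Z^\psi(a')-Z^\phi(a')\le\sum_\sigma p_\sigma\big((1+2\kappa)x_\sigma-(1-2\kappa)z_\sigma\big).
$$
The claim holds because $\rho^{2\gamma+2}(1+2\kappa)/(1-2\kappa)\le e^{85\kappa}\le1+100\kappa$.
\end{proof}

Next, we use expansion to pass from small rearrangements to the whole row. Take $P$ from Lemma~\ref{lem:expander}, and let $A_{ij}=P_{i\phi(j)}$ for $i,j\in[n]$. The matrix $A$ is doubly stochastic, so $A^{\ell-1}-J=(A-J)^{\ell-1}$. By the choice of $\ell$, this matrix has norm at most $n^{-2}$. Hence, every entry of $A^{\ell-1}$ is between $(n-1)/n^2$ and $(n+1)/n^2$.

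Consider the digraph on $[n]$, with loops allowed, whose arcs are the pairs $(i,j)$ with $A_{ij}>0$. Given a directed cycle, we get a new placement by assigning $\phi(j)$ to column $i$ for each arc $(i,j)$ of the cycle. If the cycle has length at most $\ell$, then Claim~\ref{claim:local} shows that the sum of
$$
c(i,\phi(i))-(1+100\kappa)\,c(i,\phi(j))
$$
over its arcs is at most zero. The same is true for every closed walk of length $\ell$, since its arcs, counted with multiplicity, split into such cycles.

Weight each closed walk $(i_0,i_1,\ldots,i_\ell=i_0)$ by $\prod_kA_{i_{k-1}i_k}$, and add up these inequalities. The arc $(i,j)$ receives total weight $\ell A_{ij}(A^{\ell-1})_{ji}$. Costs are non-negative, so we get
\begin{equation}\label{eq:global}
\sum_{i=1}^nc(i,\phi(i))\le(1+100\kappa)\,\frac{n+1}{n-1}\sum_{i,b}P_{ib}\,c(i,b).
\end{equation}
By~\eqref{eq:spread}, we have $\sum_{i,b}P_{ib}\,\chi_\sigma(i,b,\FF)\le h_\sigma(\FF)/d$ for every flag $\FF$. Thus the last sum in~\eqref{eq:global} is at most $H/d$, where
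$$
H=\sum_\sigma\frac{p_\sigma}{a'}\int_1^\infty h_\sigma\big(\FF_\sigma(a'u)\big)\,\gamma u^{-\gamma-2}\,du.
$$
Moreover,
$$
(1+100\kappa)\,\frac{n+1}{n-1}\cdot\frac ad\le(1+100\kappa)(1+3\kappa)(1+3\eta+2\kappa)\le1+4\eta+200\kappa=a-a'.
$$
We conclude that
\begin{equation}\label{eq:cost}
\sum_{i=1}^nc(i,\phi(i))\le\frac{a-a'}{a}\,H.
\end{equation}

\bigskip

It remains to compare the two potentials. Fix $\sigma$ and $u\ge1$, and let $\FF=\FF_\sigma(a'u)$. This flag attains $q^\phi_\sigma(a'u)$, and it gives a lower bound on $q_\sigma(au)$. So, by~\eqref{eq:update},
$$
q^\phi_\sigma(a'u)-q_\sigma(au)\le\frac{h_\sigma(\FF)}{au}-\frac{h^\phi_\sigma(\FF)}{a'u}
=\frac1{a'u}\Big(\sum_{i=1}^n\chi_\sigma(i,\phi(i),\FF)-\frac{a-a'}{a}\,h_\sigma(\FF)\Big).
$$
Integrate this against $\gamma u^{-\gamma-1}$. Using the inequality $e^x-e^z\le e^x(x-z)$ and then~\eqref{eq:cost}, we arrive at
$$
Z^\phi(a')-Z(a)\le\gamma\sum_\sigma p_\sigma\big(Y^\phi_\sigma(a')-Y_\sigma(a)\big)
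\le\gamma\Big(\sum_{i=1}^nc(i,\phi(i))-\frac{a-a'}{a}\,H\Big)\le0.
$$
Hence, the new position is $a'$-safe. This proves Lemma~\ref{lem:step}, and with it Theorem~\ref{thm:main}.

\end{document}
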